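\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Radius of analyticity and nuclear singularity]{The electronic density: radius of analyticity and singularity at the nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Taylor series of the electronic density of an atomic or molecular eigenfunction represents the density up to the nearest nucleus. At a nucleus we expand the density to sixth order and find a term $|x|^6\log|x|$, whose coefficient is an explicit multiple of the pair density there. The spherically averaged density therefore always has five derivatives at the nucleus, and for the ground state of helium it has no sixth.
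\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $N$ electrons move in the field of $L$ nuclei with charges $Z_l>0$, clamped at distinct points $R_l\in\R^3$. Up to an additive constant the Hamiltonian is
\begin{equation}\label{H}
H=-\Delta+V,\qquad
V(\bx)=-\sum_{j=1}^N\sum_{l=1}^L\frac{Z_l}{|x_j-R_l|}+\sum_{i<j}\frac1{|x_i-x_j|},
\end{equation}
where $\bx=(x_1,\dots,x_N)\in\R^{3N}$. Throughout, $\psi$ satisfies
\begin{equation}\label{eig}
H\psi=E\psi,\qquad \psi\in W^{2,2}(\R^{3N}),\quad E\in\R .
\end{equation}
No permutation symmetry or rate of decay is assumed, and $E$ may lie in the essential spectrum. We study the density
\begin{equation}\label{rho}
\rho(x)=\int_{\R^{3N-3}}|\psi(x,\by)|^2\,d\by,\qquad \by=(x_2,\dots,x_N).
\end{equation}
The distance to the nuclei is denoted by $d(x)=\min_l|x-R_l|$.

By Kato's theorem \cite{Kato}, $\psi$ is locally Lipschitz, and in general it has cusps where two particles meet. Fournais, M.~and T.~Hoffmann-Ostenhof and S{\o}rensen \cite{Ark} proved that $\rho$ is nevertheless real analytic on $\{d>0\}$. Jecko \cite{Jecko} gave a second proof, and Hearnshaw and Sobolev \cite{HS} obtained an analogous result for the density matrix off the diagonal. Two questions are left open by these works.

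\begin{itemize}
\item[i)] How far does the Taylor series of $\rho$ reach? The proofs just cited give an unspecified positive radius. Fournais and S{\o}rensen \cite{FS} showed that $|\partial^\alpha\rho|\le C_\alpha d^{1-|\alpha|}$ near the nuclei for $|\alpha|\ge1$, without an estimate on the growth of $C_\alpha$.
\item[ii)] What is left of analyticity at a nucleus? Place the nucleus at the origin and put $\tilde\rho(r)=\int_{\mathbb S^2}\rho(r\omega)\,d\omega$. It is asked in \cite[Remark 1.4]{Ark} for which $k$ the derivative $\tilde\rho^{(k)}(0)$ exists, and whether $\tilde\rho$ is analytic at $0$. For exponentially decaying atomic eigenfunctions, existence is known for $k\le2$ \cite{HHS} and for $k=3$ \cite{third}; the case $k>3$ is listed as open in \cite{third}. Without averaging, $\rho$ was described to second order in \cite{noniso}. Hartree--Fock densities have the form $\rho_1+|x|\rho_2$ with analytic $\rho_1,\rho_2$ \cite{HF}, and it is asked in \cite{FS} whether $\rho$ has this form too.
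\end{itemize}

We answer both questions.

\begin{thm}\label{thm:radius}
Let $\psi$ satisfy \eqref{eig} and let $\rho$ be given by \eqref{rho}. For every $\theta\in(0,1)$ and $d_0>0$ there is a constant $C$ such that
\begin{equation}\label{cauchy}
|\partial_{e_1}\cdots\partial_{e_k}\rho(x)|\le C\,k!\,\theta^{-k}\,d(x)^{1-k}
\end{equation}
for all $k\ge1$, all unit vectors $e_1,\dots,e_k\in\R^3$ and all $x$ with $0<d(x)\le d_0$. Consequently,
\begin{equation}\label{taylor}
\rho(x+h)=\sum_{k=0}^\infty\frac1{k!}(h\cdot\nabla)^k\rho(x)\qquad\text{whenever } |h|<d(x),
\end{equation}
and $\rho$ extends holomorphically to $\{x+i\eta\in\mathbb C^3: |\eta|<d(x)\}$.
\end{thm}

For the second theorem we fix a nucleus and arrange that it is $R_1=0$, with charge $Z=Z_1$. The pair density at this nucleus is
\begin{equation}\label{Gamma}
\Gamma=\sum_{j=2}^N\int_{\R^{3N-6}}|\psi(\bx)|^2\Big|_{x_1=x_j=0}\ \prod_{i\ne1,j}dx_i .
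\end{equation}
It is finite by \eqref{lip} and \eqref{Mint} below. For $N=2$ it equals $|\psi(0,0)|^2$.

\begin{thm}\label{thm:log}
Let $\psi$ satisfy \eqref{eig}. There are polynomials $p$ and $q$, of degrees at most $6$ and $5$, such that
\begin{equation}\label{expansion}
\rho(x)=p(x)+|x|\,q(x)+\frac{2Z}{945}\,\Gamma\,|x|^6\log|x|+\rho_*(x),
\end{equation}
where, for every multiindex $\alpha$, every $\delta\in(0,1)$ and all small $x\neq0$,
\begin{equation}\label{remainder}
|\partial^\alpha\rho_*(x)|\le C_{\alpha,\delta}\,|x|^{6+\delta-|\alpha|}.
\end{equation}
\end{thm}

Since $r^6\log r$ has exactly five derivatives at $r=0$, we obtain the following.

\begin{cor}\label{cor:main}
For small $r_0>0$ one has $\tilde\rho\in C^5([0,r_0))$. The derivative $\tilde\rho^{(6)}(0)$ exists if and only if $\Gamma=0$. The same holds for $r\mapsto\rho(r\omega)$, for each $\omega\in\mathbb S^2$. If $\Gamma\ne0$, then $\tilde\rho$ is not analytic at $0$, and $\rho$ cannot be written near $0$ as $\rho_1+|x|\rho_2$ with $\rho_1,\rho_2\in C^6$.
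\end{cor}

\begin{remark}[Ground states]
If $E=\inf\sigma(H)$ and $\psi\ne0$, then $\psi$ vanishes nowhere, by the Perron--Frobenius argument and Harnack's inequality \cite{Simon}. Hence $\Gamma>0$ when $N\ge2$. For $N=2$ this is the physical singlet ground state. Thus the two analyticity questions in ii) have a negative answer already for helium. If $\psi$ is totally antisymmetric, then $\Gamma=0$. We do not determine whether, or at which order, a logarithm appears when $\Gamma=0$.
\end{remark}

\begin{remark}[Optimality of the radius]
The function $e^{Z_l|x-R_l|}\rho$ is $C^1$ near $R_l$. This form of the cusp condition (see \cite{noniso}) follows from the proof of Lemma \ref{lem:lip} by dominated convergence. So if $\rho(R_l)>0$, then $\rho$ has a corner along every line through $R_l$, and \eqref{taylor} cannot hold on a ball containing $R_l$. For the hydrogenic density $e^{-Z|x|}$, the continuation has branch points at $x+i\eta$ with $\eta\perp x$ and $|\eta|=|x|$. In particular, \eqref{cauchy} is false for $\theta>1$.
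\end{remark}

\begin{remark}[Spin and symmetrisation]
The physical density is a finite sum of functions \eqref{rho}, one for each electron and each spin component. Both theorems hold for it, with $\Gamma$ replaced by the corresponding sum.
\end{remark}

{\it Organisation of the paper:}\\
Section \ref{sec:basic} collects some elliptic estimates. Theorem \ref{thm:radius} is proved in Sections \ref{sec:dist} and \ref{sec:diff}. There we use the distortions of Hunziker \cite{Hunziker}, a local variant of dilation analyticity \cite{BC}, which Jecko \cite{Jecko} applied to $\rho$ with a small parameter. The additional points are that the distorted operator stays elliptic on the whole unit disc, and that the distorted eigenfunction solves a linear differential equation in the parameter with a bounded generator.

In Section \ref{sec:coal} we expand $\psi$ to third order at points where $x_1=0$ and one further collision occurs. For helium this type of expansion is due to Fock \cite{Fock}; its first logarithmic term was established for all $N$ in \cite{sharp}. Section \ref{sec:exp} integrates the expansion and proves Theorem \ref{thm:log}. The coefficient in \eqref{expansion} is computed in Appendix \ref{app}.

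\section{Basic facts and notation}\label{sec:basic}

A \emph{plane} is an affine subspace of codimension $3$. The dot product is bilinear. An estimate with an exponent written $j-$ is asserted with the exponent $j-\eta$ for every $\eta\in(0,1)$, with constants depending on $\eta$.

The first lemma uses the Jastrow factor as in \cite{HHS}.

\begin{lemma}\label{lem:lip}
Let $\Omega'\Subset\Omega$ be bounded convex open sets. Let $W=\sum_i c_i/\dist(\cdot,S_i)$ with finitely many planes $S_i$, and let $U,f\in L^\infty(\Omega)$. If $u$ is bounded or belongs to $W^{2,2}(\Omega)$, and $\Delta u=(W+U)u+f$, then
\[
\|u\|_{W^{1,\infty}(\Omega')}\le C\big(\|u\|_{L^2(\Omega)}+\|f\|_{L^\infty(\Omega)}\big).
\]
Here $C$ depends only on $\Omega,\Omega'$ and on bounds for $\sum|c_i|$ and $\|U\|_\infty$.
\end{lemma}

\begin{proof}
Since $W\in L^2_{\rm loc}$, a bounded solution lies in $W^{2,2}_{\rm loc}$. Let $F$ be $\frac12\sum c_i\dist(\cdot,S_i)$ minus its value at a point of $\Omega$. Then $\Delta F=W$, and $\phi=e^{-F}u$ solves
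\[
\Delta\phi=-2\nabla F\cdot\nabla\phi+(U-|\nabla F|^2)\phi+e^{-F}f .
\]
The coefficients are bounded. Iterating the interior $W^{2,p}$ estimates \cite{GT} bounds $\phi$ in $C^1(\Omega')$.
\end{proof}

Put $M(\bx)=\|\psi\|_{L^2(B(\bx,2))}$. By Lemma \ref{lem:lip},
\begin{equation}\label{lip}
|\psi|+|\nabla\psi|\le CM(\bx)\quad\text{on }B(\bx,1).
\end{equation}
By Fubini's theorem, for every locally finite measure $\nu$ on $\R^{3N-3}$,
\begin{equation}\label{Mint}
\int M(x,\by)^2\,d\nu(\by)\le\|\psi\|_{L^2}^2\,\sup_{\by}\nu(B(\by,2)).
\end{equation}
In particular, $\rho$ is continuous, and $\rho$ and $\int|\nabla\psi(\cdot,\by)|^2d\by$ are bounded.

The second lemma is a version of a classical argument of Bers \cite{Bers}. We put $w(x)=|x|^{-1}$ on $\R^3$, and $w(x,y)=|x|^{-1}+|y|^{-1}+|x-y|^{-1}$ on $\R^6$.

\begin{lemma}\label{lem:poisson}
Let $B$ be the unit ball of $\R^m$, $m\in\{3,6\}$. Let $k\ge1$ be an integer, $0<\delta<1$, and $|g(X)|\le w(X)|X|^{k-1+\delta}$ on $B$.
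\begin{itemize}
\item[{\bf i)}] There is a continuous solution $\mathcal G_kg$ of $\Delta u=g$ with $|\mathcal G_kg|\le C|X|^{k+\delta}$. The operator $\mathcal G_k$ is linear and independent of $\delta$.
\item[{\bf ii)}] If $\Delta u=g$ and $|u|\le1$ on $B$, there is a unique polynomial $h$ of degree at most $k$ with $|u-h|\le C|X|^{k+\delta}$ on $B$. It is harmonic, and its coefficients are bounded by $C$.
\end{itemize}
The constant depends only on $k$ and $\delta$.
\end{lemma}

\begin{proof}
Let $G$ be the fundamental solution of $\Delta$, and let $G_k(X,Y)$ be the Taylor polynomial of degree $k$ of $X\mapsto G(X-Y)$ at $0$. It is harmonic in $X$. Set
\[
\mathcal G_kg(X)=\int_B\big(G(X-Y)-G_k(X,Y)\big)g(Y)\,dY .
\]
The function $w$ is homogeneous of degree $-1$ and integrable on the unit sphere. Hence the region $|Y|>2|X|$ contributes at most $C|X|^{k+1}\int_{2|X|}^\infty r^{\delta-2}dr$. In the region $|Y|<2|X|$, the term $G_k$ contributes at most $C\sum_{j\le k}|X|^j\int_0^{2|X|}r^{k+\delta-j-1}dr$. For the term $G$ in that region, and for continuity, use
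\[
\int_{|X-Y|<r}|X-Y|^{2-m}w(Y)\,dY\le Cr .
\]
For $m=6$ this reduces to the case $m=3$ by integrating along each singular plane of $w$. This proves i). For ii), take the Taylor polynomial of the bounded harmonic function $u-\mathcal G_kg$.
\end{proof}

The map $u\mapsto h$ is linear and bounded. So if $u$ depends on a parameter, and all its derivatives in the parameter satisfy the hypotheses up to constants, then $h$ is smooth in the parameter and the estimate may be differentiated.

Let $\cP_k$ be the space of functions $p(x)+|x|q(x)$ on $\R^3$, with polynomials $p,q$ of degrees at most $k$ and $k-1$. It is spanned by the functions $|x|^jh_l$ with $j+l\le k$, where $h_l$ is a homogeneous harmonic polynomial of degree $l$. Since
\begin{equation}\label{onto}
|x|\,\Delta(|x|^{j+1}h_l)=(j+1)(j+2l+2)\,|x|^jh_l ,
\end{equation}
the operator $|x|\Delta$ maps $\cP_{k+1}$ onto $\cP_k$. We shall measure errors with the seminorm
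\[
[f]_\eps=\inf_{p\in\cP_6}\ \sup_{|x|\le\eps}|f(x)-p(x)| .
\]
It is continuous on $C(\overline{B(0,\eps)})$, and so obeys Minkowski's integral inequality.

Finally, we use a theorem of Banach \cite{Banach}: a real symmetric $k$-linear form $T$ on a Euclidean space satisfies $|T(e_1,\dots,e_k)|\le\sup_{|e|=1}|T(e,\dots,e)|$ for all unit vectors $e_i$.

\section{Analyticity of distorted eigenfunctions}\label{sec:dist}

Fix $\vartheta\in(0,1)$ and $d_0>0$. Choose a real $f\in C_c^\infty(B(0,1))$ with $\max|\nabla f|<1$ and $f=\vartheta$ on a small ball $B_0$ centred at the origin. Let $x_0$ satisfy $0<d:=d(x_0)\le d_0$, and let $e$ be a unit vector. Constants in this section and the next are independent of $x_0$ and $e$.

The function
\[
\Psi(\bx)=d^{3(N-1)/2}\,\psi(x_0+d\,x_1,\dots,x_0+d\,x_N)
\]
has density $\varrho(x)=\rho(x_0+d\,x)$. It solves $\Delta\Psi=d\,W\Psi$ with $W=V'-d\,E$, where $V'$ is the potential \eqref{H} with nuclei at $(R_l-x_0)/d$. The vector field $v=fe$ vanishes at these nuclei, and its Jacobian matrix $A$ satisfies $\sup\|A\|<1$. For $\tau\in(-1,1)$, the map $\phi_\tau(x)=x+\tau v(x)$ is therefore a diffeomorphism of $\R^3$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, define
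\begin{gather*}
(\mathcal T_\tau g)(\bx)=e^{-\langle x_1\rangle}g(\phi_\tau(x_1),\dots,\phi_\tau(x_N)),\\
u_\tau=\mathcal T_\tau\Psi,\qquad \tilde u_\tau=d^{-1}\mathcal T_\tau(e\cdot\nabla_1\Psi).
\end{gather*}

\begin{lemma}\label{lem:distort}
The functions $u_\tau$ and $\tilde u_\tau$ extend to holomorphic $L^2(\R^{3N})$-valued functions on $\{|\tau|<\vartheta\}$, and $\|u_\tau\|+\|\tilde u_\tau\|\le C$ there.
\end{lemma}

\begin{proof}
{\bf Step 1, ellipticity.} Put $J_\tau=(1+\tau A^T)^{-1}$ and $G_\tau=J_\tau^TJ_\tau$ for complex $|\tau|\le1$. We claim that
\begin{equation}\label{elliptic}
\operatorname{Re}\big((1-\tau^2)\,\bar\xi\cdot G_\tau\xi\big)\ge\frac{1-|\tau|}{1+|\tau|}\,|\xi|^2,\qquad\xi\in\mathbb C^3 .
\end{equation}
As $G_\tau$ is symmetric, we may take $\xi$ real. The left side is harmonic in $\tau$ and equals $|\xi|^2$ at $\tau=0$. Let $|\tau|=1$. The vector $\eta=J_{\bar\tau}J_\tau\xi$ is real, and $J_\tau\xi=\eta+\bar\tau A^T\eta$. Hence
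\[
(1-\tau^2)\,\xi\cdot G_\tau\xi=(\bar\tau-\tau)\big(\tau|\eta|^2+2\eta\cdot A^T\eta+\bar\tau|A^T\eta|^2\big).
\]
The real part is $2(\operatorname{Im}\tau)^2(|\eta|^2-|A^T\eta|^2)\ge0$. Harnack's inequality now gives \eqref{elliptic}.

{\bf Step 2, the distorted equation.} For real $\tau$ the chain rule gives $\mathcal T_\tau\nabla_j=\mathcal D_j\mathcal T_\tau$, where
\[
\mathcal D_j=J_\tau(x_j)\big(\nabla_j+(\nabla_j\langle x_1\rangle)\big).
\]
This formula makes sense for complex $\tau$. The operator $K_\tau=-(1-\tau^2)\sum_j\mathcal D_j\cdot\mathcal D_j$ differs from $-(1-\tau^2)\sum_j\Div_jG_\tau(x_j)\nabla_j$ by a first order operator. All coefficients are holomorphic and uniformly bounded for $|\tau|<\vartheta$.

For $x\ne x'$ and real $\tau$ we have
\begin{align*}
|\phi_\tau(x)-\phi_\tau(x')|^2&=|x-x'|^2(1+2\alpha\tau+\beta\tau^2)\\
&=|x-x'|^2(1+\mu\tau)(1+\bar\mu\tau),
\end{align*}
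with $\alpha^2\le\beta\le1$ and $\mu=\alpha+i\sqrt{\beta-\alpha^2}$. So $|\phi_\tau(x)-\phi_\tau(x')|^{-1}$ extends holomorphically to the unit disc, with modulus at most $(1-|\tau|)^{-1}|x-x'|^{-1}$. Since $\phi_\tau$ fixes the nuclei, Hardy's inequality shows that
\[
W_\tau=(1-\tau^2)\,W(\phi_\tau(x_1),\dots,\phi_\tau(x_N))
\]
extends to a bounded holomorphic family of operators $W^{1,2}\to L^2$ on $|\tau|<\vartheta$. For real $\tau$, the equation for $\Psi$ and its derivative become
\begin{equation}\label{system}
(K_\tau+d\,W_\tau)u_\tau=0,\qquad K_\tau\tilde u_\tau=-e\cdot\mathcal D_1(W_\tau u_\tau)
\end{equation}
in $W^{-1,2}$.

{\bf Step 3, continuation.} By \eqref{elliptic} there is a constant $\lambda$ such that $K_\tau+\lambda$ and $K_\tau+d\,W_\tau+\lambda$ are uniformly coercive on $W^{1,2}$ for $|\tau|<\vartheta$. By the Lax--Milgram lemma their inverses $W^{-1,2}\to W^{1,2}$ exist, and they are holomorphic and uniformly bounded. Put $Q_\tau=\lambda(K_\tau+d\,W_\tau+\lambda)^{-1}$. Then \eqref{system} gives
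\[
u_\tau=Q_\tau u_\tau,\qquad
\tilde u_\tau=(K_\tau+\lambda)^{-1}\big(\lambda\tilde u_\tau-e\cdot\mathcal D_1W_\tau Q_\tau u_\tau\big).
\]
Thus $\mathbf u_\tau=(u_\tau,\tilde u_\tau)$ satisfies $\mathbf u_\tau=\mathbf Q_\tau\mathbf u_\tau$ for real $\tau$, where $\mathbf Q_\tau:(L^2)^2\to(W^{1,2})^2$ is a bounded holomorphic family.

Since $\Psi$ and $\nabla_1\Psi$ belong to $W^{1,2}$, the map $\tau\mapsto\mathbf u_\tau\in(L^2)^2$ is $C^1$ for real $\tau$. With $B_\tau=\sum_jv(x_j)\cdot\mathcal D_j$, its derivative is
\[
\partial_\tau\mathbf u_\tau=B_\tau\mathbf u_\tau=B_\tau\mathbf Q_\tau\mathbf u_\tau .
\]
The operators $B_\tau\mathbf Q_\tau$ form a bounded holomorphic family on $(L^2)^2$. This linear differential equation therefore has a holomorphic solution on the whole disc $|\tau|<\vartheta$ with initial value $\mathbf u_0$, and its norm is at most $C\|\mathbf u_0\|$. By uniqueness it agrees with $\mathbf u_\tau$ for real $\tau$. Finally,
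\[
\|\mathbf u_0\|^2\le\int e^{-2\langle x\rangle}\int\big(|\psi|^2+|\nabla\psi|^2\big)(x_0+d\,x,\by)\,d\by\,dx\le C
\]
by \eqref{lip} and \eqref{Mint}.
\end{proof}

\section{Differentiating the density}\label{sec:diff}

\begin{proof}[Proof of Theorem \ref{thm:radius}]
Choose $\vartheta<1$ with $\vartheta^2>\theta$. In the formula for $\partial_e\varrho$, substitute $\phi_\tau(x_j)$ for $x_j$, $j\ge2$. For real $\tau$ and almost every $x\in B_0$ this gives
\begin{multline*}
(\partial_e\varrho)(x+\tau\vartheta e)\\
=d\,e^{2\langle x\rangle}\int\big(\tilde u_\tau\overline{u_{\bar\tau}}+u_\tau\overline{\tilde u_{\bar\tau}}\big)(x,\by)\prod_{j=2}^N\det(1+\tau A(x_j))\,d\by .
\end{multline*}
By Lemma \ref{lem:distort}, the right side is a holomorphic $L^1(B_0)$-valued function on $|\tau|<\vartheta$, of norm at most $Cd$. Cauchy's inequalities give, for the distributional derivatives,
\[
\|\partial_e^k\varrho\|_{L^1(B_0)}\le C\,d\,k!\,\vartheta^{-2k},\qquad k\ge1 .
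\]
By polarisation all mixed derivatives belong to $L^1(B_0)$. They obey the same bound, by Banach's theorem applied to the forms $\int\varphi\,\partial_{e_1}\cdots\partial_{e_k}\varrho$ with real test functions $|\varphi|\le1$. The embedding $W^{4,1}(B_0)\subset C(\overline{B_0})$ now shows that $\varrho$ is smooth in $B_0$ and
\[
|\partial_{e_1}\cdots\partial_{e_k}\varrho(0)|\le C\,d\,(k+4)!\,\vartheta^{-2k-8}\le C'\,d\,k!\,\theta^{-k}.
\]
This is \eqref{cauchy} at $x_0$.

In particular $\rho$ is real analytic on $\{d>0\}$. If $|h|<d(x)$, then $t\mapsto\rho(x+th)$ is analytic near $[0,1]$, and its Taylor series at $0$ has radius greater than $1$. This proves \eqref{taylor}. The series $\sum_k(i\eta\cdot\nabla)^k\rho(x)/k!$ converges locally uniformly on $\{|\eta|<d(x)\}$, together with its first derivatives. Its sum satisfies the Cauchy--Riemann equations and is the required extension.
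\end{proof}

\section{Eigenfunctions near coalescence points}\label{sec:coal}

Let $\Omega$ be the product of a ball centred at $0\in\R^3$ and a ball in $\R^n$, $n\ge0$. We say that $u(x,\zeta)$ belongs to $\cA(\Omega)$ if for every $k\ge0$ there is $p_k(\cdot,\zeta)\in\cP_k$, whose coefficients have bounded derivatives of all orders in $\zeta$, such that
\begin{equation}\label{classA}
|\partial_\zeta^\beta(u-p_k)|\le C_{k,\beta}|x|^{k+1/2}\quad\text{on }\Omega,\text{ for all }\beta .
\end{equation}
Truncating $p_{k+1}$ shows that the exponent can then be raised to $k+1$. A family is \emph{bounded} in $\cA(\Omega)$ if all these bounds are uniform. The space $\cA(\Omega)$ is an algebra which contains $|x|$ and $C^\infty(\overline\Omega)$.

For eigenfunctions, an analytic version of the next lemma is the main result of \cite{KS}. We need an inhomogeneous version.

\begin{lemma}\label{lem:two}
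Let $c\in\R$, $U\in C^\infty(\overline\Omega)$ and $f\in\cA(\Omega)$. Let $u$ be a bounded solution of
\[
\Delta_{x,\zeta}u=\Big(\frac c{|x|}+U\Big)u+\frac f{|x|}.
\]
Then $u$ and $|x|\nabla_xu$ belong to $\cA(\Omega')$ for every product of balls $\Omega'\Subset\Omega$ as above. They range over a bounded set if $c$, $U$, $f$ and $\sup|u|$ do.
\end{lemma}

\begin{proof}
Subtracting $\frac12|x|f(0,\zeta)$ from $u$ replaces $f/|x|$ by a function all of whose $\zeta$-derivatives are bounded. We can then differentiate repeatedly in $\zeta$ and apply Lemma \ref{lem:lip}. So every $\partial_\zeta^\beta u$ is Lipschitz on a neighbourhood of $\overline{\Omega'}$, and \eqref{classA} holds there for $k=0$.

Suppose that \eqref{classA} holds for $k$. Then
\[
|x|\Delta_xu=cu+|x|(U-\Delta_\zeta)u+f=q+O(|x|^{k+1/2})
\]
with $q\in\cP_k$, and this may be differentiated in $\zeta$. By \eqref{onto}, $q=|x|\Delta_xp$ with $p\in\cP_{k+1}$. Lemma \ref{lem:poisson}, applied to $u-p$, gives \eqref{classA} for $k+1$. Moreover $\Delta_x(u-p_{k+1})=O(|x|^{k-1/2})$. The interior gradient estimate on balls of radius comparable to $|x|$ gives $\nabla_x(u-p_{k+1})=O(|x|^{k+1/2})$, and likewise for the $\zeta$-derivatives. Since $|x|\partial_{i}$ preserves $\cP_{k+1}$, the proof is complete.
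\end{proof}

We write $u=O_\cA(\mu)$ \emph{at} $(\by_0,s)$ if the functions $\mu^{-1}u(s\xi,\by_0+s\zeta)$ stay in a bounded subset of $\cA(\{|\xi|<c,|\zeta|<c\})$ as $\by_0$ and $s$ vary, for some fixed $c>0$. Such bounds can be multiplied, and they imply
\begin{equation}\label{OA}
[u(\cdot,\by_0)]_\eps\le C\mu\,(\eps/s)^7\qquad\text{for }\eps<cs .
\end{equation}

From now on $R_1=0$, $x=x_1$ and $N\ge2$. Let $\mathcal S$ be the set of the planes $\{x_j=R_l\}$ and $\{x_j=x_k\}$ in $\R^{3N-3}$, where $j,k\ge2$ and $j\ne k$. Put $c_0=\frac1{20}\min\{1,|R_2|,\dots,|R_L|\}$ and
\[
s(\by)=c_0\min\Big\{1,\dist\Big(\by,\bigcup_{S\in\mathcal S}S\Big)\Big\}.
\]

\begin{cor}\label{cor:crude}
For all $\by$ and $0<\eps<1$,
\[
\big[\,|\psi(\cdot,\by)|^2\big]_\eps\le CM(0,\by)^2\,\eps^7\,(s(\by)+\eps)^{-6}.
\]
\end{cor}

\begin{proof}
Write $s=s(\by)$ and $M=M(0,\by)$. Within distance $s$ of $(0,\by)$ we have $V-E=-Z/|x|+U$ with $|\partial^\beta U|\le C_\beta s^{-1-|\beta|}$, and $|\psi-\psi(0,\by)|\le CMs$. After rescaling, Lemma \ref{lem:two} gives $\psi-\psi(0,\by)=O_\cA(Ms)$ at $(\by,s)$. Hence $|\psi|^2-|\psi(0,\by)|^2=O_\cA(M^2s)$. For $\eps<cs$ use \eqref{OA}. For $\eps\ge cs$ use \eqref{lip}, which gives the bound $CM^2\eps$.
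\end{proof}

Near a single plane we need more. Fix $S\in\mathcal S$ and take Euclidean coordinates $\by=(y,z)$, where $z\in S$, and $y=x_j-R_l$ or $y=(x_j-x_k)/\sqrt2$. (For $N=2$, $S$ is a point and $z$ is absent.) With $X=(x,y)\in\R^6$ we write
\[
V-E=V_0(X)+U(X,z),\qquad V_0=-\frac Z{|x|}+\frac b{|y|}+\frac{\iota}{|x-y|}.
\]
Here $(\iota,b)=(1,-Z)$ if $S=\{x_j=0\}$. For the other planes $\iota=0$, and $b$ is $-Z_l$ or $1/\sqrt2$. Put
\[
t(z)=c_0\min\Big\{1,\dist\Big(z,\bigcup_{S'\ne S}S'\Big)\Big\}.
\]
For $t=t(z_0)>0$, the choice of $c_0$ ensures that
\begin{equation}\label{Ubound}
|\partial^\beta U|\le C_\beta t^{-1-|\beta|}\quad\text{on }\{|X|<4t,\ |z-z_0|<4t\}.
\end{equation}

Let $\cE_j$ be the space of functions $p_0+|x|p_1+|y|p_2+|x-y|p_3$, where the $p_i$ are homogeneous polynomials in $X$, of degree $j$ for $i=0$ and $j-1$ otherwise. If $\ell$ is one of $|x|,|y|,|x-y|$, then $p\mapsto\ell\Delta(\ell p)$ is a bijection on the homogeneous polynomials of each degree. Indeed, for $\ell=|x|$ this map is triangular with respect to the degree in $y$, with positive diagonal by \eqref{onto}. The other cases follow by a rotation of $\R^6$. Hence
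\begin{equation}\label{solve}
\cE_j\subset\Delta\cE_{j+2},\qquad V_0\,p\in\Delta\cE_{j+1}
\end{equation}
for every homogeneous polynomial $p$ of degree $j$.

Choose a real basis $\{f_i\}$ of $\cE_2$. On the unit ball of $\R^6$ define
\begin{gather*}
F=-\frac Z2|x|+\frac b2|y|+\frac\iota4|x-y|,\\
\Phi_2=\mathcal G_1(V_0F),\qquad \Phi_3=\mathcal G_2(V_0\Phi_2),\qquad T_i=\mathcal G_2(V_0f_i).
\end{gather*}
Note that $\Delta F=V_0$. We call the following \emph{model functions}:
\begin{itemize}
\item of degree $0$, the constant $1$;
\item of degree $1$, $F$ and the coordinates of $X$;
\item of degree $2$, $\Phi_2$ and the $f_i$;
\item of degree $3$, $\Phi_3$, the $T_i$, and a real basis of $\cE_3$.
\end{itemize}
A model function $\phi$ of degree $j\ge1$ satisfies
\begin{equation}\label{model}
\phi=O(|X|^{j-}),\qquad \phi=O_\cA(|y|^{j-})\ \text{ at }(y,|y|),\quad 0<|y|\le\tfrac12 .
\end{equation}
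For $\phi\in\cE_j$ this holds with exponent $j$, by homogeneity. For $\Phi_2$, $\Phi_3$ and $T_i$ it follows from Lemmas \ref{lem:poisson} and \ref{lem:two}, since $|x|V_0=O_\cA(1)$ at $(y,|y|)$.

\begin{prop}\label{prop:fock}
Let $\psi_0=a(z)$ be the value of $\psi$ at $X=0$, and write $t=t(z)$, $M=M(0,z)$. For $j=1,2,3$ there is a linear combination $\psi_j$ of the model functions of degree $j$, with coefficients smooth in $z$ on $\{t>0\}$, such that the following holds.
\begin{itemize}
\item[{\bf i)}] The coefficients of $F$, $\Phi_2$ and $\Phi_3$ equal $a(z)$. All coefficients of $\psi_j$ are bounded by $CMt^{1-j}$.
\item[{\bf ii)}] Let $P_S=\sum_{i+j\le3}\psi_i\overline{\psi_j}$. For $0<\delta<1$, $\eps\le t/4$ and $|y|\le t/2$,
\[
\big[(|\psi|^2-P_S)(\cdot,y,z)\big]_\eps\le C_\delta M^2\,t^{-2-\delta}\,\eps^7\,(|y|+\eps)^{\delta-4}.
\]
\end{itemize}
\end{prop}

\begin{proof}
Fix $z_0$, put $t=t(z_0)$, and normalise $\psi$ so that $M(0,z_0)=1$. Let $\lambda=|X|/t$. We write $u=O_t(g)$ if $|\partial_z^\beta u|\le C_\beta t^{-|\beta|}g$ on $\{|X|<t,|z-z_0|<t\}$ for all $\beta$.

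{\bf Step 1, derivatives along $S$.} Apply $t^{|\beta|-1}\partial_z^\beta$, $|\beta|\ge1$, to \eqref{eig} and rescale by $t$. This gives an equation of the form treated in Lemma \ref{lem:lip}. By \eqref{Ubound}, its inhomogeneous term is at most $C\sum_{\gamma<\beta}t^{|\gamma|}|\partial_z^\gamma\psi|$. Induction on $|\beta|$, starting from \eqref{lip}, gives
\[
\psi=O_t(1),\qquad\nabla\psi=O_t(1).
\]
Let $U_0=U(0,z)$, $U_1=X\cdot\nabla_XU(0,z)$, $\cK=U-\Delta_z$ and $\cK_0=U_0-\Delta_z$. Then $\psi-a=O_t(t\lambda)$, and $\cK\psi$ and $\cK_0a$ are $O_t(t^{-1})$.

{\bf Step 2, the expansion.} Since $\Delta_X\psi=V_0\psi+\cK\psi$, we require
\begin{equation}\label{recursion}
\begin{aligned}
\Delta_X\psi_1&=V_0a,\\
\Delta_X\psi_2&=V_0\psi_1+\cK_0a,\\
\Delta_X\psi_3&=V_0\psi_2+\cK_0\psi_1+U_1a .
\end{aligned}
\end{equation}
Put $r_k=\psi-\psi_0-\dots-\psi_k$. We construct $\psi_k$ inductively so that
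\begin{equation}\label{rk}
\psi_k=O_t(t\lambda^{k-}),\qquad r_k=O_t(t\lambda^{(k+1)-}).
\end{equation}
The coefficients of $\psi_k$ will be $O_t(t^{1-k})$. Those of $\Phi_2$, $\Phi_3$ and $T_i$ will even be $O_t(t^{2-k})$, so that the first bound in \eqref{rk} follows from \eqref{model}. Step 1 gives the second bound for $k=0$.

Let $1\le k\le3$. By \eqref{solve} and the definition of the model functions, the $k$-th equation in \eqref{recursion} has a particular solution $\psi_k^0$ with coefficients of the stated size. We choose it by a fixed linear rule, with $a$ as the coefficient of $F$, $\Phi_2$ or $\Phi_3$, respectively. Subtraction gives
\[
\Delta_X(r_{k-1}-\psi_k^0)=V_0r_{k-1}+g_k,
\]
where
\begin{gather*}
g_1=\cK\psi,\qquad g_2=\cK r_0+(U-U_0)a,\\
g_3=\cK r_1+(U-U_0)\psi_1+(U-U_0-U_1)a .
\end{gather*}
Here $g_k=O_t(t^{-1}\lambda^{(k-1)-})$. Since $w\ge1/(t\lambda)$, the right side is $O_t(w\lambda^{k-})$. Apply Lemma \ref{lem:poisson} to $\xi\mapsto t^{-1}(r_{k-1}-\psi_k^0)(t\xi,z)$. We obtain a harmonic polynomial $h$ in $X$ such that $\psi_k=\psi_k^0+h$ satisfies the second bound in \eqref{rk}. As $r_{k-1}-\psi_k^0=O(|X|^{k-})$, the polynomial $h$ is homogeneous of degree $k$. Its coefficients are $O_t(t^{1-k})$. By uniqueness, $h$ does not depend on $z_0$. This completes the induction and proves i).

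{\bf Step 3, the remainder near $x=0$.} By \eqref{recursion}, we have $\Delta r_3=(V_0+U)r_3+g$, with the Laplacian in all variables and
\[
g=V_0\psi_3+\cK(\psi_2+\psi_3)+(U-U_0)\psi_1+(U-U_0-U_1)a .
\]
Let $0<s=|y_0|\le t/2$ and $\sigma=s/t$. At $((y_0,z_0),s)$ we have $a=O_\cA(1)$. By \eqref{model} and the bounds on the coefficients, $\psi_j$ and $t^2\cK\psi_j$ are $O_\cA(t\sigma^{j-})$ for $j=1,2,3$. By \eqref{Ubound},
\[
U-U_0=O_\cA(\sigma/t),\qquad U-U_0-U_1=O_\cA(\sigma^2/t).
\]
Hence $s|x|g=O_\cA(t\sigma^{4-})$. Rescale by $s$ and use \eqref{rk} and Lemma \ref{lem:two}. This gives $r_3=O_\cA(t\sigma^{4-})$, and therefore
\[
|\psi|^2-P_S=O_\cA(t\sigma^{3+\delta}).
\]
For $\eps<cs$, ii) now follows from \eqref{OA}. For $\eps\ge cs$ it follows from the pointwise bound $|\psi|^2-P_S=O(t\lambda^{3+\delta})$, a consequence of \eqref{rk}.
\end{proof}

\section{Expanding the density}\label{sec:exp}

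Put $\kappa=2Z/945$ and $\Lambda(x)=|x|^6\log|x|$. Theorem \ref{thm:log} reduces to the following estimate.

\begin{prop}\label{prop:main}
As $\eps\to0$, one has $[\rho-\kappa\Gamma\Lambda]_\eps=O(\eps^{7-})$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Let $p_i\in\cP_6$ be a best approximation to $\rho-\kappa\Gamma\Lambda$ on the ball of radius $2^{-i}$, and let $0<\delta<1$. By equivalence of norms on $\cP_6$ and scaling, the part of $p_{i+1}-p_i$ which is homogeneous of degree $n\le6$ has coefficients $O(2^{-i(6+\delta-n)})$. So $p_i$ converges to some $p+|x|q\in\cP_6$, and \eqref{remainder} holds for $\alpha=0$.

On the annulus $\frac12<|x|<2$, the functions $\rho_*(r\,\cdot)$ are thus $O(r^{7-})$ in the supremum norm. By Theorem \ref{thm:radius} they are $O(1)$ in every $C^n$ norm. The interpolation inequality $\|u\|_{C^k}\le C\|u\|_{C^0}^{1-k/n}\|u\|_{C^n}^{k/n}$, with $n$ large, gives \eqref{remainder} for all $\alpha$.
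\end{proof}

Fix a radial $\chi\in C_c^\infty(B(0,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,\frac14)$. Put
\[
(\cI u)(x)=\int_{\R^3}\chi(y)u(x,y)\,dy,\qquad \Pi_*=2(\Phi_3+F\Phi_2).
\]

\begin{proof}[Proof of Proposition \ref{prop:main}]
If $N=1$, then $\Gamma=0$ and $\rho\in\cA$ near $0$ by Lemma \ref{lem:two}. Let $N\ge2$.

Two distinct planes of $\mathcal S$ either have positive distance or meet in codimension $6$. In the second case
\[
\dist(\by,S\cap S')\le C\big(\dist(\by,S)+\dist(\by,S')\big).
\]
Let $\Sigma$ be the union of these intersections, and put $s_2(\by)=\min\{1,\dist(\by,\Sigma)\}$. On $S$ we have
\begin{equation}\label{tlower}
t(z)\ge c\min\Big\{1,\dist\Big(z,\bigcup_{S'\ne S}S\cap S'\Big)\Big\}\ge c\,s_2(z),
\end{equation}
and each nonempty $S\cap S'$ has codimension $3$ in $S$.

Let $K$ be a large constant. Define $\chi_S(\by)=\chi(y/t(z))$ if $t(z)>K\eps$, and $\chi_S(\by)=0$ otherwise. Where $\chi_S\ne0$, $S$ is the unique nearest plane, so at most one $\chi_S$ is nonzero at each point. We split
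\begin{multline}\label{split}
\rho=\int\Big(1-\sum_S\chi_S\Big)|\psi|^2\,d\by\\
+\sum_S\int\chi_S\,(|\psi|^2-P_S)\,d\by+\sum_S\int\chi_SP_S\,d\by .
\end{multline}

{\bf The first term.} Suppose that $\sum_S\chi_S(\by)\neq1$, and let $S$ be a plane nearest to $\by=(y,z)$. Then $t(z)\le4|y|+K\eps$. By \eqref{tlower}, $s_2(\by)\le C(s(\by)+\eps)$. Corollary \ref{cor:crude} and \eqref{Mint} bound the seminorm of the first term by
\[
C\eps^7\int M(0,\by)^2\,(s_2(\by)+\eps)^{-6}\,d\by\le C\eps^7\log(1/\eps),
\]
because $\Sigma$ has codimension $6$.

{\bf The second term.} Integrate the bound of Proposition \ref{prop:fock} ii) in $y$. For every $\delta\in(0,1)$, the seminorm of the term belonging to $S$ is at most
\[
C\eps^{6+\delta}\int_SM(0,z)^2\,t(z)^{-2-\delta}\,dz\le C'\eps^{6+\delta},
\]
by \eqref{tlower} and \eqref{Mint}.

{\bf The third term.} By Proposition \ref{prop:fock} i),
\[
P_S=|a|^2+|a|^2\,\Pi_*+\sum_\Pi c_\Pi(z)\,\Pi .
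\]
The sum runs over the products $\Pi$ of two model functions with total degree $j\in\{1,2,3\}$, other than $\Phi_3$ and $F\Phi_2$, and $|c_\Pi|\le CM^2t^{1-j}$. Let $t=t(z)>K\eps$. By \eqref{model} and \eqref{OA},
\[
\Big[\cI\Pi-\int\chi(y/t)\,\Pi\,dy\Big]_\eps\le C\eps^7\int_{t/4\le|y|\le1/2}|y|^{(j-7)-}\,dy\le C\eps^7t^{(j-4)-}.
\]
The same holds for $\Pi_*$, with $j=3$. Together with Lemma \ref{lem:push} below this gives, for every $\eta\in(0,1)$,
\[
\Big[\int\chi(y/t)P_S\,dy-\iota\kappa|a|^2\Lambda\Big]_\eps\le CM^2\big(\eps^7t^{-3-\eta}+\eps^{7-\eta}t^{-2}\big).
\]
By \eqref{tlower} and \eqref{Mint}, the integral of the right side over $\{t>K\eps\}$ is $O(\eps^{7-\eta})$. Also $\int_{t\le K\eps}|a|^2dz=O(\eps^3)$ and $[\Lambda]_\eps=O(\eps^6)$. Finally, the sum of $\int_S|a|^2dz$ over the planes with $\iota=1$ is $\Gamma$. So the third term of \eqref{split} differs from $\kappa\Gamma\Lambda$ by $O(\eps^{7-})$ in the seminorm. It remains to prove Lemma \ref{lem:push}.
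\end{proof}

\begin{lemma}\label{lem:push}\
\begin{itemize}
\item[{\bf i)}] Let $\Pi$ be a product of two model functions with total degree at most $3$, other than $\Phi_3$ and $F\Phi_2$. Then $\cI\Pi\in\cA$ near $x=0$.
\item[{\bf ii)}] There is $p\in\cP_6$ such that $\cI\Pi_*=p+\iota\kappa\Lambda+O(|x|^{7-})$.
\end{itemize}
\end{lemma}

\begin{proof}
We work near $x=0$, and write $f\equiv g$ if $f-g\in|x|^{-1}\cA$. By Lemma \ref{lem:two}, a bounded function $f$ with $\Delta f\equiv0$ belongs to $\cA$. We use two rules. The first is
\begin{equation}\label{rule1}
\cI\big(p(x,y)\,|y|^i|x-y|^j\big)\in\cA
\end{equation}
for polynomials $p$ and integers $i,j\ge-1$. For even $j$ the integral is a polynomial. For odd $j$ we may assume that $j=-1$ and $p=p(y)$. The Laplacian of the integral is then $-4\pi p(x)|x|^i\equiv0$, which proves \eqref{rule1}.

For the second rule, let $u$ be bounded and belong to $\cA$ near each point $(0,y)$ with $0<|y|\le\frac12$. Let $h(y)$ be affine. Then
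\begin{equation}\label{rule2}
\Delta\,\cI(hu)=\cI(h\Delta_Xu)-\int\Delta(\chi h)\,u\,dy\equiv\cI(h\Delta_Xu),
\end{equation}
because $\Delta(\chi h)$ vanishes near $y=0$.

If both factors of $\Pi$ lie in spaces $\cE_j$, then i) follows from \eqref{rule1}, as powers of $|x|$ can be taken outside the integral. The remaining products are $T_i$, $\Phi_2$, and $\Phi_2$ times a coordinate. A coordinate of $x$ can be taken outside as well. Since $\Delta T_i=V_0f_i$ and $\Delta\Phi_2=V_0F$, these cases follow from \eqref{rule2} and \eqref{rule1}. This proves i).

For ii), put $\Theta=\Phi_2-\frac12F^2$ and $F'=F+\frac Z2|x|$. Then $\Delta\Theta=-|\nabla F|^2$ is bounded, so $\Theta\in C^1$. By i) and \eqref{rule1}, $\cI\Theta\in\cA$. Therefore $\cI\Pi_*$ differs from
\[
\varphi=2\,\cI(\Phi_3+F'\Theta)
\]
by $\cI(F^3)-Z|x|\,\cI\Theta\in\cA$. A direct calculation gives
\[
\Delta(\Phi_3+F'\Theta)=2\Div(\Theta\nabla F')+\tfrac12V_0F^2-F'|\nabla F|^2-\frac Z{|x|}\Theta .
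\]
After $\cI$ is applied, the last three terms are $\equiv0$. The same holds for the $y$-part of the divergence, by integration by parts. Hence \eqref{rule2} yields
\[
\Delta\varphi\equiv\iota\,\Div\cI\Big(\Theta\,\frac{x-y}{|x-y|}\Big).
\]
If $\iota=0$, then $\varphi\in\cA$ and we are done. If $\iota=1$, we use Lemma \ref{lem:constant} below. Since $\Delta\Lambda=42|x|^4\log|x|+13|x|^4$ and $42\kappa=4Z/45$, that lemma gives
\[
\Delta(\varphi-\kappa\Lambda)=q/|x|+O(|x|^{5-}),\qquad q\in\cP_5 .
\]
Now ii) follows from \eqref{onto} and Lemma \ref{lem:poisson} with $k=6$.
\end{proof}

\begin{lemma}\label{lem:constant}
Let $(\iota,b)=(1,-Z)$. Then
\[
\Div\cI\Big(\Theta\,\frac{x-y}{|x-y|}\Big)\equiv\frac{4Z}{45}\,|x|^4\log|x|+g(x),
\]
where $g\in C^{4,\delta}$ for every $\delta<1$.
\end{lemma}

\appendix
\section{Proof of Lemma \ref{lem:constant}}\label{app}

{\bf Step 1, reduction to a Fourier integral.} Put $n(x)=\chi(x)x/|x|$. Let $\Theta_0$ be the Newton potential on $\R^6$ that solves
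\[
\Delta\Theta_0=(n(x)-n(y))\cdot n(x-y).
\]
The right side is bounded and has compact support. Define
\[
Y(x)=\int\Theta_0(x,y)\,n(x-y)\,dy .
\]
Since
\[
\Delta\Theta=-|\nabla F|^2=-\frac{Z^2}2-\frac18+\frac Z4\Big(\frac x{|x|}-\frac y{|y|}\Big)\cdot\frac{x-y}{|x-y|},
\]
the function $\Theta-\frac Z4\Theta_0$ is smooth near $X=0$. We claim that
\begin{equation}\label{toY}
\Div\cI\Big(\Theta\,\frac{x-y}{|x-y|}\Big)\equiv\frac Z4\Div Y .
\end{equation}
Split both integrals with a smooth cutoff in $y$ supported close to $0$. The difference of the inner parts is smooth in $x$, as one sees by taking $x-y$ as the variable of integration. In the outer parts the factors multiplying $\Theta$ and $\Theta_0$ are smooth. By Lemma \ref{lem:two}, the functions $\Theta$, $\Theta_0$, $|x|\nabla_x\Theta$ and $|x|\nabla_x\Theta_0$ belong to $\cA$ locally there. This proves \eqref{toY}.

Let $\hat f(k)=\int e^{-ik\cdot x}f(x)\,dx$. The field $n$ is the gradient of a compactly supported radial function, which is smooth away from $0$ and equals $|x|$ plus a constant near $0$. Hence $\hat n(p)=-8\pi i\,p\,\nu(p)$, where $\nu$ is smooth and radial, and $\nu(p)-|p|^{-4}$ decreases rapidly at infinity. We find
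\[
\hat\Theta_0(\xi,\eta)=\frac{\hat n(\xi+\eta)\cdot(\hat n(\xi)+\hat n(\eta))}{|\xi|^2+|\eta|^2},
\]
which is integrable on $\R^6$, and
\[
\hat Y(k)=(2\pi)^{-3}\int\hat\Theta_0(k-p,p)\,\hat n(p)\,dp .
\]
With $m(p)=(k\cdot p)\nu(p)$ and $D=|p|^2+|k-p|^2$, this gives
\begin{equation}\label{FT}
\widehat{\Div Y}(k)=-64\,\nu(k)\,\big(I_1(k)+I_2(k)\big),
\end{equation}
where
\[
I_1(k)=\int\frac{m(p)^2}{D}\,dp,\qquad I_2(k)=\int\frac{m(p)\,m(k-p)}{D}\,dp .
\]
We expand these integrals as $|k|\to\infty$. Below, $e$ is a unit vector.

{\bf Step 2, the integral $I_1$.} We may replace $1/D$ by its even part in $p$, which we write as
\[
\frac1{|k|^2}+\frac{4(k\cdot p)^2-2|k|^2|p|^2}{|k|^6}+D^\sharp(k,p).
\]
Here $|D^\sharp|\le C\min\{|p|^4|k|^{-6},|p|^2|k|^{-4}\}$. Since $\nu$ is radial, the first two terms contribute $c_1+c_2|k|^{-2}$ with constants $c_1,c_2$. In the last term we replace $\nu^2$ by $|p|^{-8}$. The error is $O(|k|^{-4})$, because $|p|^6(\nu^2-|p|^{-8})$ is integrable. By scaling,
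\begin{gather*}
I_1(k)=c_1+c_2|k|^{-2}+\gamma_1|k|^{-3}+O(|k|^{-4}),\\
\gamma_1=\int\frac{(e\cdot p)^2}{|p|^8}\,D^\sharp(e,p)\,dp .
\end{gather*}
In the variables $t=1/|p|$ and $u=e\cdot p/|p|$ we have $\gamma_1=2\pi\int_{-1}^1u^2\int_0^\infty t^2D^\sharp\,dt\,du$. For $k=e$,
\[
\frac{t^2}D=\frac{t^4}{t^2-2ut+2}=t^2+2ut+4u^2-2+\frac{(8u^3-8u)t+4-8u^2}{t^2-2ut+2}.
\]
So $t^2D^\sharp$ is the even part in $t$ of the last fraction. Its integral over $(0,\infty)$ is $\frac\pi2(8u^4-16u^2+4)/\sqrt{2-u^2}$. Therefore
\begin{align*}
\gamma_1&=\pi^2\int_{-1}^1\frac{8u^6-16u^4+4u^2}{\sqrt{2-u^2}}\,du\\
&=\frac{2\pi^2}3\,(u^3-2u^5)\sqrt{2-u^2}\,\Big|_{-1}^1=-\frac{4\pi^2}3 .
\end{align*}

{\bf Step 3, the integral $I_2$.} By symmetry, $I_2$ is twice the integral over $\{|p|<|k-p|\}$. There we may replace $\nu(k-p)$ by $|k-p|^{-4}$, with a rapidly decreasing error. We then replace $\nu(p)$ by $|p|^{-4}$, taking a principal value at $p=0$. The error from $|p|>|k|/2$ decreases rapidly. On $|p|<|k|/2$ the factor $(k\cdot p)(\nu(p)-|p|^{-4})$ is odd in $p$, and the other factor differs from its value at $p=0$ by $O(|p||k|^{-5})$. As $|p|^2(\nu-|p|^{-4})$ is integrable, the error is $O(|k|^{-4})$. Thus
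\begin{gather*}
I_2(k)=\gamma_2|k|^{-3}+O(|k|^{-4}),\\
\gamma_2=2\ {\rm p.v.}\!\int_{|p|<|e-p|}\frac{(e\cdot p)(1-e\cdot p)}{|p|^4|e-p|^4(|p|^2+|e-p|^2)}\,dp .
\end{gather*}
Put $\alpha=|p|$ and $\beta=|e-p|$. Then $dp=2\pi\alpha\beta\,d\alpha\,d\beta$ and
\[
4(e\cdot p)(1-e\cdot p)=1-(\alpha^2-\beta^2)^2 .
\]
Substitute $\alpha=u\beta$. The principal value may be computed by removing $\{u<\eps\}$, since this set differs from $\{|p|<\eps\}$ by a volume $O(\eps^4)$, on which the integrand is $O(\eps^{-3})$. Hence
\[
\gamma_2=\pi\int_0^1\frac{du}{u^3(1+u^2)}\int_{1/(1+u)}^{1/(1-u)}\big(\beta^{-7}-(1-u^2)^2\beta^{-3}\big)\,d\beta .
\]
The inner integral equals
\[
\tfrac16\big((1+u)^6-(1-u)^6\big)-2u(1-u^2)^2=\tfrac{32}3u^3 .
\]
So $\gamma_2=8\pi^2/3$.

{\bf Step 4, conclusion.} Since $\gamma_1+\gamma_2=4\pi^2/3$, formula \eqref{FT} becomes
\[
\widehat{\Div Y}(k)=-64c_1|k|^{-4}-64c_2|k|^{-6}-\frac{256\pi^2}3|k|^{-7}+O(|k|^{-8}).
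\]
Up to terms decreasing rapidly at infinity, the Fourier transforms of $\chi|x|$, $\chi|x|^3$ and $\chi|x|^4\log|x|$ are $-8\pi|k|^{-4}$, $96\pi|k|^{-6}$ and $-240\pi^2|k|^{-7}$. The last follows from $\Delta^3(|x|^4\log|x|)=120|x|^{-2}$, since the transform of $|x|^{-2}$ is $2\pi^2/|k|$. A function on $\R^3$ whose Fourier transform is $O((1+|k|)^{-8})$ belongs to $C^{4,\delta}$ for all $\delta<1$. Consequently,
\[
\Div Y=c_3|x|+c_4|x|^3+\frac{16}{45}|x|^4\log|x|+g_0(x)
\]
near $0$, with $g_0\in C^{4,\delta}$ for all $\delta<1$. Together with \eqref{toY} this proves Lemma \ref{lem:constant}. \qed

\end{document}
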